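# Blaschke products with prescribed zeros of a derivative of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s>0$, the zero sets of $s$-th derivatives of Blaschke products are exactly the zero sets of the weighted Bergman space $A^2_{2s-1}$. The case $s=1$ is a theorem of Kraus. We also show that every nonconstant holomorphic self-map of the disk is a locally uniform limit of Blaschke products with exactly the same critical points. In both results the Blaschke products can be chosen with hyperbolic derivative tending to zero at the boundary.

## 1. Introduction

All zero sets are exact and counted with multiplicity. For $\alpha>-1$, the space $A^2_\alpha$ consists of the holomorphic functions $H$ on the unit disk $\mathbb D$ with $\int|H|^2(1-|z|)^\alpha dA<\infty$. Put $b_a(w)=(w-a)/(1-\bar aw)$. A Blaschke product $B$ is *indestructible* if $b_a\circ B$ is a Blaschke product for every $a\in\mathbb D$.

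### Previous results

Heins [He] proved that every finite sequence in $\mathbb D$ is the critical set of a finite Blaschke product. Kraus and Roth [KR, Theorem 2.1] proved that every Blaschke sequence is the critical set of a Blaschke product. The strongest later results known to us are the following.

* Kraus [K] proved that the critical sets of nonconstant bounded holomorphic functions are exactly the zero sets of $A^2_1$. Each is the critical set of an indestructible Blaschke product.
* Ivrii [I1, I2] proved that $I\mapsto[I']$ is a bijection from inner functions, modulo postcomposition with automorphisms, onto the nonzero singly generated invariant subspaces of $A^2_1$.
* Bellavita, Nicolau and Stylogiannis [BNS] proved that every Hardy space function has the same critical points as some bounded function in VMOA.

These results concern the first derivative. The inner functions in [KR, K, I1, I2] come from Liouville's representation of solutions of the Gauss curvature equation, which gives no control of the zeros of other derivatives.

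### New results

Fix $s>0$ and put $n=\lceil s\rceil$. For $g=\sum a_kz^k$ define
$$g^{(s)}(z)=\sum_{k\ge n}\frac{\Gamma(k+1)}{\Gamma(k+1-s)}\,a_kz^{k-n}.$$
For integer $s$ this is the ordinary derivative. In general it is $z^{s-n}$ times the Caputo derivative.

**Theorem A.** *For $s>0$ and a sequence $\Lambda$ in $\mathbb D$, the following are equivalent.*

(a) *$\Lambda$ is the zero set of a nonzero function in $A^2_{2s-1}$.*

(b) *$\Lambda$ is the zero set of $f^{(s)}$ for some $f\in H^\infty$.*

(c) *$\Lambda$ is the zero set of $B^{(s)}$ for some Blaschke product $B$.*

*In (c) one can require*
$$\lim_{|z|\to1}\frac{(1-|z|^2)|B'(z)|}{1-|B(z)|^2}=0.\tag{1}$$
*If $s>1$, one can require in addition that $B$ be indestructible.*

**Theorem B.** *Let $f:\mathbb D\to\mathbb D$ be holomorphic with $f^{(s)}\not\equiv0$. Assume either that $s=1$, or that $|f^{(s)}|^2(1-|z|)^{2s-1}dA$ is a vanishing Carleson measure. Then $f$ is a locally uniform limit of Blaschke products $B$ that satisfy (1) and for which $B^{(s)}$ has exactly the same zeros as $f^{(s)}$. If $s>1$, they can be chosen indestructible.*

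Theorem A extends Kraus's characterization to every order, and so to every space $A^2_\alpha$. For example, the zero sets of second derivatives of Blaschke products are the zero sets of $A^2_3$. By Horowitz [Ho], the classes obtained for $s=1,2,3,\dots$ increase strictly.

For $s=1$ the equivalence in Theorem A is Kraus's, and the new assertions are (1) and Theorem B. The latter is a version of Carathéodory's approximation theorem in which the whole critical set is preserved. We do not claim indestructibility of our products when $s\le1$.

### Method

We repeatedly multiply $f^{(s)}$ by zero-free functions that are close to $1$ on a large compact set. A first multiplier creates a definite amount of Littlewood–Paley energy near the circle (Section 3). A second restores the bound $|f|\le1$ (Section 4). Together they increase the $H^2$ norm, and iteration leads to a Blaschke product.

Increasing the norm by weakly small steps is in the spirit of Aleksandrov's construction of inner functions [A]. The equation in Section 4 is a variant of the boundary problems of Beurling [Be] and Fournier–Ruscheweyh [FR]. Inner functions satisfying (1), without prescribed critical points, were constructed in [S, AAN].

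## 2. Preliminaries

Constants implied by $\lesssim$ depend only on $s$. Put
$$y(z)=1-|z|,\qquad R_r=\{r\le|z|<1\},\qquad f_r(z)=f(rz),$$
$$d\mu_F=|F|^2y^{2s-1}dA,\qquad D_g=\frac{y|g'|}{1-|g|^2},\qquad V(w)=-\log(1-|w|^2).$$
For holomorphic $g:\mathbb D\to\mathbb D$, the Schwarz–Pick lemma gives $D_g\le1$. It also shows that $1-|g|^2$ varies by a bounded factor on sets of bounded hyperbolic diameter.

Lengths and distances on $\mathbb T$ refer to normalized arc length $m$. We write $P(z,\zeta)$ for the Poisson kernel, $P[\cdot]$ for the Poisson integral, and $\|\cdot\|_2$ for the $H^2$ norm. For an arc $I$ let
$$Q(I)=\{z:z/|z|\in I,\ y(z)\le|I|\}.$$
For a dyadic arc $J$, let $W(J)$ be $Q(J)$ minus the boxes of its two children. Let $\mathcal D_\ell$ be the family of dyadic arcs of length at most $\ell$. A finite measure $\mu$ is *vanishing Carleson* if $\mu(Q(I))/|I|\to0$ uniformly as $|I|\to0$.

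Define
$$TF(z)=\frac{z^n}{\Gamma(s)}\int_0^1(1-t)^{s-1}t^{n-s}F(tz)\,dt .$$
Testing on monomials gives $(TF)^{(s)}=F$ and $g=p+Tg^{(s)}$, where $p$ is the Taylor polynomial of $g$ of degree less than $n$. Parseval's identity and Stirling's formula give
$$\mu_{g^{(s)}}(\mathbb D)\lesssim\|g\|_2^2.\tag{2}$$
Thus (c)$\Rightarrow$(b)$\Rightarrow$(a) in Theorem A.

### Auxiliary estimates

For Borel $Y:\mathbb D\to[0,\infty)$ put
$$\|Y\|_*^2=\sup Y^2+\sup_I\frac1{|I|}\int_I\int_{1-|I|}^1Y(x\zeta)^2\frac{dx}{1-x}\,dm(\zeta),$$
where $I$ ranges over all arcs. Let $\mathcal Y_0$ consist of those $Y$ with $\|Y\|_*<\infty$ and $\|Y1_{R_r}\|_*\to0$ as $r\to1$. It contains $y^\gamma$ for every $\gamma>0$. Define
$$\mathcal KY(x\zeta)=\int_0^xk(x,\xi)Y(\xi\zeta)\frac{d\xi}{1-\xi},\qquad k(x,\xi)=\Big(\frac{1-x}{1-\xi}\Big)^{1/2}\Big(\frac{x-\xi}{1-\xi}\Big)^{s-1},$$
$$\mathcal GY(z)=\int_{\mathbb D}\log\frac1{|b_z(w)|}\,\frac{Y(w)^2}{y(w)^2}\,dA(w).$$
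For holomorphic $F$ put $F^*(z)=y(z)^s\max_{|w-z|\le y(z)/2}|F(w)|$.

**Lemma 1.**

(a) *$\|\mathcal KY\|_*\lesssim\|Y\|_*$, and $\mathcal K$ preserves $\mathcal Y_0$.*

(b) *$\mathcal GY\lesssim\|Y\|_*^2$. If $Y\in\mathcal Y_0$, then $\mathcal GY(z)\to0$ as $|z|\to1$.*

(c) *If $\ell=2^{-j}\le1/8$, then $\|F^*1_{R_{1-\ell}}\|_*^2\lesssim\sup_{J\in\mathcal D_{2\ell}}\mu_F(Q(J))/|J|$. In particular, $F^*\in\mathcal Y_0$ if $\mu_F$ is vanishing Carleson.*

*Proof.* (a) In the variable $u=-\log(1-x)$, the operator $\mathcal K$ acts on each radius by convolution with
$$\kappa(u)=e^{-u/2}(1-e^{-u})^{s-1}\in L^1(0,\infty).$$
This bounds the supremum. For the integral over $Q(I)$, split $Y$ at $u_0=-\log|I|$. Young's inequality handles the part with $u\ge u_0$. The other part contributes $\lesssim e^{-(u-u_0)/2}\sup Y$ at $u\ge u_0$, which is square integrable.

Finally, $\mathcal K(Y1_{\{|z|<r\}})=O(y^{1/2})$ for each fixed $r$. Together with boundedness, this gives the assertion about $\mathcal Y_0$.

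(b) The region $|b_z(w)|\le1/2$ contributes $\lesssim\sup Y^2$. Elsewhere $\log(1/|b_z(w)|)\lesssim y(z)y(w)/|1-\bar zw|^2$. The measure $Y^2dA/y$ has Carleson constant $\lesssim\|Y\|_*^2$, so the bound follows from the Carleson embedding theorem applied to $(1-\bar zw)^{-1}$. For the last assertion, split off $Y1_{\{|z|<r\}}$, whose potential tends to zero at the circle.

(c) The submean inequality gives $F^*(z)^2\lesssim y(z)^{-1}\mu_F(\{|w-z|<3y(z)/4\})$. For $z\in Q(I)$ and $|I|\le\ell$, these disks lie in a bounded number of boxes $Q(J)$ with $J\in\mathcal D_{2\ell}$ and $|J|$ comparable to $|I|$. Apply Fubini's theorem, and subdivide longer arcs. ∎

Cauchy's estimate gives $|F|+|F'|\le3y^{-s-1}F^*$. Differentiating $TF$ and substituting $\xi=tx$, we obtain for $x\ge1/2$
$$(1-x)|(TF)'(x\zeta)|\lesssim\int_0^xk(x,\xi)\Big(\frac{1-x}{1-\xi}\Big)^{1/2}F^*(\xi\zeta)\frac{d\xi}{1-\xi}\le\mathcal KF^*(x\zeta).\tag{3}$$

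We work in the class
$$\mathcal N=\{f\in H^\infty:\|f\|_\infty<1,\ \mu_{f^{(s)}}\text{ is vanishing Carleson}\}.$$
By (3) and Lemma 1, $D_f(z)\to0$ as $|z|\to1$ for every $f\in\mathcal N$.

### Damping a measure

The next lemma is a dyadic form of Uchiyama's well-known argument.

**Lemma 2.** *Let $I$ be a dyadic arc, possibly $\mathbb T$, and let $\nu$ be a finite measure on $Q(I)$. Put*
$$v=\sum_{J\subset I\text{ dyadic}}\frac{\nu(W(J))}{|J|}1_J.$$
*Then $\int v\,dm=\nu(Q(I))$. There is an absolute constant $C_0$ such that, for all $\lambda>0$ and all dyadic $J\subset I$,*
$$\int_{Q(J)}e^{-\lambda P[v]}d\nu\le C_0|J|/\lambda .$$

*Proof.* The first assertion is clear. Put $U_J=\nu(Q(J))/|J|$. The mean of $v$ on $J$ is at least $U_J$, so $P[v]\ge U_J/C_0$ on $W(J)$ for an absolute constant $C_0$.

Let $c=\lambda/C_0$ and $\Psi(x)=1-e^{-cx}$. The average of $U_{J'}$ over the two children $J'$ of $J$ is $U_J-\nu(W(J))/|J|$. Concavity of $\Psi$ gives
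$$c\,e^{-cU_J}\nu(W(J))\le|J|\Psi(U_J)-\sum_{J'}|J'|\Psi(U_{J'}).$$
Sum over all dyadic subarcs of a given arc. The right side telescopes, and $0\le\Psi\le1$. ∎

We deduce a weak form of the main result of [BNS].

**Corollary 3.** *If $H\in A^2_{2s-1}$, there are zero-free holomorphic $E_k$ such that $|E_k|\le1$, $E_k\to1$ locally uniformly, and each $\mu_{E_kH}$ is vanishing Carleson.*

*Proof.* Choose a radial weight $w\ge1$, tending to infinity at the circle, with $\int w\,d\mu_H<\infty$. Apply Lemma 2 to $\nu=w\mu_H$ and $I=\mathbb T$. Take $|E_k|^2=e^{-P[v]/k}$ with $E_k(0)>0$. ∎

## 3. Creating energy without creating zeros

Put $L=500$. Let $LJ$ be the arc concentric with $J$ of length $\min(L|J|,1)$.

**Proposition 4.** *There is an absolute constant $c_1>0$ with the following property. Let $\ell=2^{-j}\le1/8$, and let $F\not\equiv0$ be holomorphic. Suppose that $\nu=\mu_F$ satisfies*
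$$\nu(Q(J))\le|J|\qquad(J\in\mathcal D_\ell).\tag{4}$$
*Then there is a sequence of zero-free $\varphi_N\in H^\infty$, tending to $1$ locally uniformly, such that each $\nu=\mu_{F\varphi_N}$ satisfies (4) and*
$$\mathbb T=\bigcup\{LJ:J\in\mathcal D_\ell,\ \nu(Q(J))>c_1|J|\}.\tag{5}$$

*Proof.* Put $\lambda=eC_0$ and $c_1=\min(1/e,1/(4\lambda))$. Let $N\ge1/\ell$ be a power of two. Given $\nu$ satisfying (4), call a dyadic arc $I$ of length $1/N$ *free* if
$$\nu(Q(J))\le c_1|J|\quad\text{for all }J\in\mathcal D_\ell\text{ with }I\subset LJ.$$
If no arc is free, then (5) holds.

**Step 1: a move on a free arc.** Let $I$ be free, and identify it with an interval $[\alpha,\beta)$ through $\theta\mapsto e^{2\pi i\theta}$. Let $v$ be given by Lemma 2 for $\nu|_{Q(I)}$. Then $\int\lambda v\,dm\le|I|/4$. Put $a=(1-\lambda v)1_I$ and
$$\sigma=\Big(\int_Ia(\theta)\frac{\beta-\theta}{|I|}d\theta\Big)\delta_\alpha+\Big(\int_Ia(\theta)\frac{\theta-\alpha}{|I|}d\theta\Big)\delta_\beta .$$
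Each atom has mass at least $|I|/4$. The total mass is $\int a\,dm\ge3|I|/4$. Define
$$u=P[a]-P[\sigma].$$
Then $u(0)=0$ and $u\le1-\lambda P[v]\le1$.

Let $G_I(\theta,\xi)=(\min(\theta,\xi)-\alpha)(\beta-\max(\theta,\xi))/|I|$. The error formula for linear interpolation gives
$$u(z)=-\int_I\partial_\theta^2P(z,e^{2\pi i\theta})\,\gamma(\theta)\,d\theta,\qquad\gamma(\theta)=\int_IG_I(\theta,\xi)a(\xi)\,d\xi .$$
Write $d(\theta)=(\theta-\alpha)(\beta-\theta)$. Since $\int_IG_I(\theta,\xi)d\xi=d(\theta)/2$ and $0\le G_I(\theta,\xi)\le d(\theta)/|I|$, we have $d/4\le\gamma\le d/2$. Consequently
$$|u|\le C_KN^{-3}\quad\text{on each compact }K\subset\mathbb D,\tag{6}$$
$$u(z)\le0\quad\text{if }|z|\ge1/2\text{ and }\operatorname{dist}(z/|z|,I)\ge y(z).\tag{7}$$
To verify (7), put $x=|z|$. At angle $\vartheta\in[-\pi,\pi]$ from $z/|z|$, the second angular derivative of the Poisson kernel has the sign of
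$$4x\sin^2\vartheta-(1-2x\cos\vartheta+x^2)\cos\vartheta .$$
This is nonnegative for $|\vartheta|\ge\pi/2$. For $2\pi(1-x)\le|\vartheta|\le\pi/2$ it is at least $2x\sin^2\vartheta-(1-x)^2\ge0$.

**Step 2: the measure $e^u\nu$ satisfies (4).** Let $J\in\mathcal D_\ell$. If $J\subset I$, use Lemma 2 and $\lambda=eC_0$. If $I\subset LJ$, use $u\le1$ and $ec_1\le1$.

In the remaining case $J$ is disjoint from $I$ and $I\not\subset LJ$. We show that $u\le0$ on $Q(J)$. By (7), it suffices to consider $z\in Q(J)$ with $\operatorname{dist}(z/|z|,I)<y(z)\le|J|$. Then $I\not\subset LJ$ forces $|I|\ge(L-3)|J|/2$. Moreover, an endpoint $\zeta$ of $I$ lies within distance $y(z)$ of $z/|z|$, so $P(z,\zeta)\ge1/(54y(z))$. Hence
$$P[\sigma](z)\ge\frac{|I|}{216\,y(z)}\ge1,$$
and $u(z)\le0$.

**Step 3: only $O(N\log N)$ moves are possible.** Start with $\mu_F$, and replace $\nu$ by $e^u\nu$ as long as a free arc exists. The same arc may be used repeatedly. After $k$ moves the measure is $\mu_{F\varphi}$, where $\varphi$ is bounded and zero-free, $\varphi(0)=1$, and
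$$\log|\varphi|^2=P[A]-P[\Sigma].$$
Here $A\le k$, the measure $\Sigma\ge0$ is supported on the $N$-th roots of unity, and
$$M:=\int A\,dm=\Sigma(\mathbb T)\ge\frac{3k}{4N}.$$

In this step $C$ may depend on $F,\ell,s$, but not on $k$ or $N$. Let $F_1$ be $F$ divided by the power of $z$ that makes $F_1(0)\ne0$. Condition (4), the submean inequality and the maximum principle give $|F_1|+|F_1\varphi|\le Cy^{-s}$. The subharmonic function
$$w=\log|F_1|^2+P[A]=\log|F_1\varphi|^2+P[\Sigma]$$
therefore satisfies
$$w\le C+2s\log(1/y)+\min(k,P[\Sigma]).\tag{8}$$

Let $\delta=1/(N^2(1+M))$ and $\omega(z)=z\exp(-\delta(1-z^N))$. This is a self-map of $\mathbb D$ fixing $0$. For $\zeta\in\mathbb T$ with $q=|1-\zeta^N|>0$,
$$1-|\omega(\zeta)|\ge\delta q^2/4,\qquad1-|\omega(\zeta)|^2\le\delta q^2,\qquad|\omega(\zeta)-\zeta|\le\delta q .$$
Every $N$-th root of unity is at Euclidean distance at least $q/N$ from $\zeta$, hence at least $q/(2N)$ from $\omega(\zeta)$. Thus $P[\Sigma](\omega(\zeta))\le4\delta N^2M\le4$.

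For $t<1$ we have $w(0)\le\int w(t\omega(\zeta))\,dm$. By (8), the integrands have the integrable majorant $C+k+2s\log(4/(\delta q^2))$. Let $t\to1$, use Fatou's lemma, and note that $\int\log q\,dm=0$. This gives
$$\log|F_1(0)|^2+M=w(0)\le C+2s\log\big(N^2(1+M)\big).$$
Hence $M\le C\log N$ and $k\le CN\log N$.

The process therefore stops, and its final multiplier $\varphi_N$ satisfies (4) and (5). By (6), $\log|\varphi_N|=O(N^{-2}\log N)$ on compact sets. Since $\varphi_N(0)=1$, we get $\varphi_N\to1$. ∎

## 4. Restoring the supremum bound

For $f\in\mathcal N$ and $r<1$, let $\Omega_r$ be the outer function with $\log|\Omega_r|=P[V\circ f_r]$ and $\Omega_r(0)>0$. Then $1\le|\Omega_r|\le(1-\|f\|_\infty^2)^{-1}$.

**Proposition 5.** *There are $\varepsilon^*,C_1>0$, depending only on $s$, and for each $f\in\mathcal N$ a function $Y_f\in\mathcal Y_0$, with the following property. Put $H=f^{(s)}$, which may vanish identically, and let $\eta>0$. For every $r$ sufficiently close to $1$ there is $\delta>0$ such that, if $G$ is holomorphic on $\mathbb D$ and*
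$$|G-H\Omega_r|<\delta\ \text{ on }|z|\le\tfrac{1+r}2,\qquad\|G^*1_{R_r}\|_*\le\varepsilon\le\varepsilon^*,\tag{9}$$
*then there are a holomorphic $g:\mathbb D\to\mathbb D$ and a zero-free $\psi\in H^\infty$ with $g^{(s)}=G\psi$ and*

(i) *$|g-f|\le\eta$ on $|z|\le r$;*

(ii) *$D_g\le Y_f+C_1\varepsilon$ on $\mathbb D$;*

(iii) *$|\psi|\ge\frac12(1-|g|^2)$ on $R_r$.*

*Proof.* Constants $C_f$ depend only on $f$ and $s$. We take $r\ge1/2$ and $\delta\le1$. Decrease $\eta$ so that $\eta<(1-\|f\|_\infty)/2$, and so that $|V(w)-V(w')|\le1/4$ whenever $|w'|\le\|f\|_\infty$ and $|w-w'|\le\eta$. Write $f=p+TH$. Until Step 6, assume that $G$ is bounded.

**Step 1: the equation.** For $g$ in the disk algebra $A(\mathbb D)$ with $\|g\|_\infty<1$, put $U_g=P[V\circ g]$. Subharmonicity gives $U_g\ge V\circ g\ge0$. Let $\Phi_g$ be holomorphic with real part $U_g$, and set
$$\varphi_g(z)=e^{\Phi_g(rz)-\Phi_g(z)},\qquad\psi_g=\varphi_g/\Omega_r,\qquad Sg=p+T(G\psi_g).$$
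For a number $\theta\in(0,1/2)$, chosen in Step 4, let
$$\mathcal U=\{g\in A(\mathbb D):\|g\|_\infty<1-\theta,\ \ U_g<V\circ f+1\text{ on }|z|=r\}.$$
This is a bounded, convex, open set containing $0$. For $g\in\overline{\mathcal U}$ the maximum principle gives $U_g(rz)\le1+\log|\Omega_r(z)|\le C_f$. Hence
$$|\psi_g|\le e(1-|g|^2).\tag{10}$$

In the integral defining $T$, the part $t>t_0$ has norm $O((1-t_0)^s)$ on $H^\infty$. So $T$ maps bounded, locally uniformly convergent sequences to norm convergent sequences in $A(\mathbb D)$. By (10) and Montel's theorem, $S:\overline{\mathcal U}\to A(\mathbb D)$ is continuous and compact.

By the Leray–Schauder principle, $S$ has a fixed point provided every solution of
$$g=\tau Sg,\qquad g\in\overline{\mathcal U},\quad0<\tau\le1,\tag{11}$$
lies in $\mathcal U$. We verify this in Steps 2–4.

**Step 2: the disk $|z|\le r$.** Let $g\in\overline{\mathcal U}$. Since $U_g\ge0$, we have $|\Phi_g'|\le2U_g/y\le C_f/y$ on $|z|\le r$. Thus $|\varphi_g-1|\le C_f(1-r)/y$ there.

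Put $\beta(x)=\max_{|z|=x}H^*(z)$. This function is bounded and tends to $0$ as $x\to1$. On $|z|=r$, and hence on $|z|\le r$,
$$|T(H(\varphi_g-1))|\le C_f\int_0^1\frac{(1-r)(1-t)^{s-1}}{(1-tr)^{s+1}}\,\beta(tr)\,dt .$$
The kernel has integral $1/s$, and its mass on any $[0,t_0]$ with $t_0<1$ tends to $0$ as $r\to1$. So the right side is at most $\eta/2$ for $r$ close to $1$. Now
$$Sg-f=T(H(\varphi_g-1))+T((G-H\Omega_r)\psi_g).$$
For small $\delta$ we conclude that $|Sg-f|\le\eta$ on $|z|\le r$. Every solution of (11) therefore satisfies
$$1-|g|^2\ge\frac{1-\|f\|_\infty}2,\qquad V\circ g\le V\circ f+\frac14\qquad(|z|\le r).\tag{12}$$

**Step 3: the hyperbolic derivative.** Let $g$ solve (11), and put $F=\tau G\psi_g$, so that $g=\tau p+TF$. By (9), (10) and Schwarz–Pick,
$$F^*\le C_f(H^*+y^s)\ \text{ on }|z|\le r,\qquad F^*\lesssim(1-|g|^2)G^*\ \text{ on }\mathbb D.\tag{13}$$
Fix $\zeta\in\mathbb T$ and put
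$$q(\xi)=\frac{(1-\xi)^{1/2}}{1-|g(\xi\zeta)|^2}.$$
Call $x\in[1/2,1)$ *good* if $x\le r$, or if $D_g(\xi\zeta)\le1/4$ for all $\xi\in[r,x]$. In the second case $q$ is nonincreasing on $[r,x]$, because $(\log q)'\le(2D_g-\frac12)/(1-\xi)$. With (12), this shows that for good $x$
$$q(x)\le C_f(1-\xi)^{1/2}\quad(\xi\le\min(x,r)),\qquad q(x)\le q(\xi)\quad(r\le\xi\le x).$$
Divide (3) by $1-|g(x\zeta)|^2$ and use these bounds. At $x\zeta$ we get
$$D_g\le C_f\Big(y^{1/2}+\mathcal K(F^*1_{\{|z|<r\}})\Big)+C\,\mathcal K\Big(\frac{F^*1_{R_r}}{1-|g|^2}\Big),\tag{14}$$
where $C$ depends only on $s$. For $x<1/2$ this holds trivially if $C_f\ge2$. By (13), it implies
$$D_g\le Y_f+C\,\mathcal K(G^*1_{R_r})\le Y_f+C_1\varepsilon,\tag{15}$$
where $Y_f=C_f\big(y^{1/2}+\mathcal K(H^*+y^s)\big)$. Lemma 1 shows that $Y_f\in\mathcal Y_0$.

Require $C_1\varepsilon^*\le1/16$, and take $r$ so close to $1$ that $Y_f\le1/16$ on $R_r$. Then $D_g(x\zeta)\le1/8$ at every good $x\ge r$. By continuity, every $x\in[1/2,1)$ is good. Thus (14) and (15) hold throughout $\mathbb D$.

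**Step 4: solutions lie in $\mathcal U$.** We have $\Delta(V\circ g)=4D_g^2/y^2$. The Riesz decomposition, (15) and Lemma 1 give
$$U_g-V\circ g=\tfrac2\pi\,\mathcal GD_g\lesssim\mathcal GY_f+\varepsilon^2 .$$
Take $\varepsilon^*$ small, depending only on $s$, and $r$ close to $1$. Then
$$U_g\le V\circ g+1/4\quad\text{on }R_r.\tag{16}$$
By (12), $U_g\le V\circ f+1/2$ on $|z|=r$.

Next, the second bound in (13) gives $F^*\lesssim\|G\|_\infty y^s(1-|g|^2)$. So (14) yields
$$D_g\le C_f(1+\|G\|_\infty)\big(y^{1/2}+\mathcal K(y^s)\big).$$
The right side is radial, and it is integrable against $dx/(1-x)$ because $\kappa\in L^1$. Since $\partial_xV(g(x\zeta))\le2D_g/(1-x)$, it follows from (12) that $V\circ g$ is bounded by a constant depending only on $f$, $s$ and $\|G\|_\infty$.

This constant does not depend on $\theta$, and neither do the preceding choices of $r$ and $\delta$. We can therefore choose $\theta$ so that all solutions of (11) satisfy $\|g\|_\infty\le1-2\theta$. They all lie in $\mathcal U$.

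**Step 5: the fixed point.** We obtain $g=Sg$. It satisfies $g^{(s)}=G\psi_g$, (i) and (ii). On $|z|=r$ we have $U_g\ge V\circ g\ge V\circ f-1/4$. Hence $U_g(rz)\ge\log|\Omega_r(z)|-1/4$ on $\mathbb D$. With (16), this gives $|\psi_g|\ge e^{-1/2}(1-|g|^2)$ on $R_r$, which implies (iii).

**Step 6: unbounded $G$.** A dilate $G(\rho z)$ is a Poisson average of rotations of $G$. By Minkowski's inequality and rotation invariance, it satisfies the second condition in (9). It satisfies the first for $\rho$ near $1$.

Apply the bounded case to these dilates. The resulting multipliers satisfy $|\psi|\le e$ and $\psi(0)=1/\Omega_r(0)$. Pass to locally uniform limits along a sequence $\rho\to1$. The limit multiplier is zero-free by Hurwitz's theorem, the limit $g$ maps into $\mathbb D$ by (i), and all the conclusions persist. ∎

## 5. Increasing the norm

In this section and the next, $f\in\mathcal N$ and $f^{(s)}\not\equiv0$. Let $\mathcal N_f$ be the set of $g\in\mathcal N$ such that $g^{(s)}$ has exactly the zeros of $f^{(s)}$. Convergence and neighbourhoods refer to the locally uniform topology.

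**Lemma 6.** *There are $\varepsilon_*\in(0,1)$ and $c_2,C_2>0$, depending only on $s$, such that for $0<\varepsilon\le\varepsilon_*$ there are $g_j\in\mathcal N_f$ with $g_j\to f$, $D_{g_j}\le Y_f+C_2\varepsilon$, and*
$$\liminf_j\|g_j\|_2^2\ge\|f\|_2^2+c_2\varepsilon^2(1-\|f\|_2^2)^2 .$$

*Proof.* Put $H=f^{(s)}$ and $\eta=1/j$. Choose $r=1-\ell$, with $\ell\le1/(8j)$ a power of two, so close to $1$ that Proposition 5 applies and
$$\mu_{H\Omega_r}(Q(J))\le\varepsilon^2|J|\qquad(J\in\mathcal D_{2\ell}).$$
This is possible because $\Omega_r$ is bounded independently of $r$.

Apply Proposition 4 to $H\Omega_r/\varepsilon$, and put $G=H\Omega_r\varphi_N$. For large $N$, the first condition in (9) holds and $|\varphi_N|\le2$ on $|z|\le r$. Then $\mu_G(Q(J))\le5\varepsilon^2|J|$ for all $J\in\mathcal D_{2\ell}$. By Lemma 1(c), $\|G^*1_{R_r}\|_*\lesssim\varepsilon$.

If $\varepsilon_*$ is small enough, Proposition 5 provides $g=g_j$. We have $g_j\to f$ and $D_{g_j}\le Y_f+C_2\varepsilon$, and $g_j^{(s)}$ is $H$ times a bounded zero-free function.

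Let $\nu=\mu_G|_{R_r}$, a measure with Carleson constant $\lesssim1$. Consider the maximal arcs $J\in\mathcal D_\ell$ with $\nu(Q(J))>c_1\varepsilon^2|J|$. They are disjoint, and by (5) the arcs $LJ$ cover $\mathbb T$. The points $rz$ with $z\in Q(J)\cup LJ$ form a set of bounded hyperbolic diameter. So $1-|f_r|^2$ varies by a bounded factor on $Q(J)\cup LJ$. Summing over $J$ gives
$$\int(1-|f_r|^2)^2d\nu\gtrsim\varepsilon^2\int_{\mathbb T}(1-|f_r|^2)^2dm\ge\varepsilon^2(1-\|f\|_2^2)^2 .$$
On the other hand, (iii), the Carleson embedding theorem and (2) give
$$\begin{aligned}\big\|1-|f_r|^2\big\|_{L^2(\nu)}&\le\big\|1-|g|^2\big\|_{L^2(\nu)}+2\|g-f_r\|_{L^2(\nu)}\\&\lesssim\mu_{g^{(s)}}(R_r)^{1/2}+\|g-f_r\|_2\\&\lesssim\|g-f\|_2+\mu_H(R_r)^{1/2}+\|f-f_r\|_2 .\end{aligned}$$
The last two terms tend to zero as $j\to\infty$. Hence $\liminf\|g_j-f\|_2\gtrsim\varepsilon(1-\|f\|_2^2)$.

Since $g_j\to f$ weakly in $H^2$, we have $\|g_j\|_2^2=\|f\|_2^2+\|g_j-f\|_2^2+o(1)$. Finally, replace $g_j$ by $\frac j{j+1}g_j$. This puts it in $\mathcal N_f$ and does not increase $D_{g_j}$. ∎

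**Lemma 7.** *Suppose $0<\varepsilon\le\varepsilon_*$ and $\sup_{R_\rho}D_f<2C_2\varepsilon$. For an open neighbourhood $\mathcal O$ of $f$, put*
$$\mathcal S=\{h\in\mathcal N_f\cap\mathcal O:\sup_{R_\rho}D_h<2C_2\varepsilon\}.$$
*Then $\sup_{h\in\mathcal S}\|h\|_2=1$.*

*Proof.* The set $\mathcal S$ contains $f$. Given $h\in\mathcal S$, apply Lemma 6 to $h$. Choose $\rho'>\rho$ with $Y_h\le C_2\varepsilon/2$ on $R_{\rho'}$. On $\rho\le|z|\le\rho'$ we have $D_{g_j}\to D_h$ uniformly. So $g_j\in\mathcal S$ for large $j$.

Thus $X=\sup_{\mathcal S}\|h\|_2^2$ satisfies $X\ge\|h\|_2^2+c_2\varepsilon^2(1-\|h\|_2^2)^2$ for all $h\in\mathcal S$. Letting $\|h\|_2^2\to X$ gives $X=1$. ∎

## 6. Obtaining a Blaschke product

For $s\ne1$, Frostman shifts need not preserve the zeros of the $s$-th derivative. We exclude singular factors by additive perturbations instead. Put
$$\chi(z)=z,\quad\mathcal A=\mathbb D\quad\text{if }s>1;\qquad\chi(z)=1,\quad\mathcal A=\{0\}\quad\text{if }s\le1.$$
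In both cases $\chi^{(s)}=0$. Write $\log^-x=\max(0,-\log x)$.

**Lemma 8.** *For $0<\eta<1$ there is $C(\eta)$ with the following property. If $h$ is continuous on $\mathbb T$ and $1/2\le r\le1$, there is $t\in\mathbb C$ with $|t|\le\eta$ such that*
$$\int_{\mathbb T}\big(\log^-|h(\zeta)+t\chi(r\zeta)-a|\big)^2dm\le C(\eta).$$
*This holds for all $a\in\mathbb C$ simultaneously if $s>1$, and for $a=0$ if $s\le1$.*

*Proof.* Choose $t$ uniformly at random in $|t|\le\eta$. For $s\le1$, use Fubini's theorem and the integrability of $(\log^-|w|)^2$ over $\mathbb C$.

For $s>1$, let $\Pi_t(\delta)$ be the $m\times m$ measure of the set of pairs $(\zeta,\xi)$ with
$$|h(\zeta)-h(\xi)+tr(\zeta-\xi)|<2\delta.$$
For a fixed pair, this event has probability at most $\min\big(1,16\delta^2/(\eta|\zeta-\xi|)^2\big)$. Hence $\mathbb E\,\Pi_t(\delta)\lesssim\delta/\eta$. For every $a$,
$$m\{\zeta:|h(\zeta)+tr\zeta-a|<\delta\}\le\Pi_t(\delta)^{1/2}.$$
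So all the integrals in the lemma are bounded by $\int_0^\infty2u\,\Pi_t(e^{-u})^{1/2}du$. The expectation of this quantity is $\lesssim\eta^{-1/2}$. ∎

**Lemma 9.** *Suppose $0<\varepsilon\le\varepsilon_*$, $1-\varepsilon\le\rho<1$ and $\sup_{R_\rho}D_f<2C_2\varepsilon$. Put $C_3=4C_2+1$. Every neighbourhood of $f$ contains a function $g\in\mathcal N_f$ such that $D_g\le C_3\varepsilon$ on $R_\rho$ and, for some $r<1$,*
$$\inf_{a\in\mathcal A,\ |a|\le1-\varepsilon}\ \int_{\mathbb T}\log|b_a(g(r\zeta))|\,dm>-\varepsilon.\tag{17}$$

*Proof.* Choose $\eta>0$ so small that $\log|b_a(w)|\ge-\varepsilon/2$ for $1-4\eta\le|w|\le1$ and $|a|\le1-\varepsilon$. By Lemma 7, choose $h\in\mathcal S$ and then $r\in[1/2,1)$ such that
$$E=\{\zeta\in\mathbb T:|h(r\zeta)|<1-\eta\}$$
has as small a measure as we wish. This is possible because $m(E)\le(1-\|h_r\|_2^2)/\eta$. Take $t$ from Lemma 8 applied to $h_r$, and put
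$$g=\frac{h+t\chi}{1+2\eta}.$$
Then $g\in\mathcal N_f$ and $\|g-h\|_\infty\le3\eta$. So $g$ lies in the given neighbourhood if $\eta$ and $\mathcal O$ are small. On $R_\rho$,
$$D_g\le\frac{y|h'|+\eta y}{1-|h|+\eta}\le2D_h+y\le C_3\varepsilon .$$

Off $E$ we have $|g(r\zeta)|\ge1-4\eta$, so this part of the integral in (17) is at least $-\varepsilon/2$. Everywhere, $|b_a\circ g|\ge|h+t\chi-(1+2\eta)a|/6$. By the Cauchy–Schwarz inequality, the integral over $E$ is at least
$$-m(E)\log6-\big(C(\eta)m(E)\big)^{1/2}.$$
This exceeds $-\varepsilon/2$ when $m(E)$ is small. ∎

### Proof of Theorem B under the Carleson hypothesis

Multiplying $f$ by a constant slightly less than $1$, we may assume $f\in\mathcal N$. Work in the compact metric space of holomorphic maps $\mathbb D\to\overline{\mathbb D}$. Let $\mathcal B_0$ be an arbitrarily small closed ball about $f_0=f$, so small that all its members have nonzero $s$-th derivative.

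Circle means of $\log|F|$ are continuous under locally uniform convergence to a function $F\not\equiv0$, as one sees by factoring out the zeros near the circle. So the integral in (17) is jointly continuous in $g\in\mathcal B_0$ and $a$. For fixed $r$ and $\varepsilon$, (17) is therefore an open condition on $g$.

Fix $\varepsilon_k\downarrow0$ with $\varepsilon_0\le\varepsilon_*$. We construct $f_k\in\mathcal N_f$, increasing radii $\rho_k\in[1-\varepsilon_k,1)$ with
$$\sup_{R_{\rho_k}}D_{f_k}<2C_2\varepsilon_k,$$
and nested closed balls $\mathcal B_k$ centred at $f_k$ whose diameters tend to zero. A suitable $\rho_k$ always exists, because $D_{f_k}$ vanishes at the boundary.

Given $f_k,\rho_k,\mathcal B_k$, Lemma 9 with $\varepsilon=\varepsilon_k$ gives $f_{k+1}$ in the interior of $\mathcal B_k$, together with a radius $r_k$. Choose $\rho_{k+1}$. Then choose $\mathcal B_{k+1}\subset\mathcal B_k$ so small that every $g\in\mathcal B_{k+1}$ satisfies (17) with $(r,\varepsilon)=(r_k,\varepsilon_k)$, and
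$$D_g\le2C_3\varepsilon_k\quad\text{on }\rho_k\le|z|\le\rho_{k+1}.$$

The limit $B=\lim f_k$ belongs to every $\mathcal B_k$, so it satisfies (1). The zero-free functions $f_k^{(s)}/f^{(s)}$ converge locally uniformly to $B^{(s)}/f^{(s)}\not\equiv0$. By Hurwitz's theorem, $B^{(s)}$ has exactly the zeros of $f^{(s)}$.

Finally, (17) gives
$$\sup_{r<1}\int_{\mathbb T}\log|b_a(B(r\zeta))|\,dm=0\qquad(a\in\mathcal A).$$
A self-map of $\mathbb D$ whose logarithmic means have supremum zero is a Blaschke product [G, Chapter II, Theorem 2.4]. Thus $B$ is a Blaschke product, and it is indestructible if $s>1$. ∎

### Proof of Theorem A

It remains to prove (a)$\Rightarrow$(c), with the additional properties. Let $H\in A^2_{2s-1}$ have zero set $\Lambda$. By Corollary 3, we may assume that $\mu_H$ is vanishing Carleson.

Apply Proposition 5 with $f=0$ and $G=cH$, where $c>0$ is small enough for (9). It gives $g:\mathbb D\to\mathbb D$ with $g^{(s)}=cH\psi$, where $\psi$ is bounded and zero-free. Now apply the case of Theorem B just proved to $g$. ∎

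## 7. Theorem B for arbitrary self-maps when $s=1$

We use two results from [KR, Lemma 4.2(d) and Theorem 3.5, arXiv numbering]. Let $h\not\equiv0$ be holomorphic on a disk.

* If $h$ is bounded, the Dirichlet problem for $\Delta u=4|h|^2e^{2u}$ is solvable for all continuous boundary data.
* Every $C^2$ solution satisfies $|h|e^u=|g'|/(1-|g|^2)$ for a holomorphic map $g$ into $\mathbb D$. This map is unique up to postcomposition with an automorphism of $\mathbb D$.

We also use the comparison principle. It holds because a subsolution minus a supersolution is subharmonic wherever it is positive.

Let $f$ be a nonconstant self-map of $\mathbb D$. After scaling, we may assume $\|f\|_\infty<1$. Then $u=V\circ f$ is bounded above by some $M$ and solves $\Delta u=4|f'|^2e^{2u}$. Take $E_k$ from Corollary 3 with $H=f'$. For $R<1$, solve
$$\Delta v=4|E_kf'|^2e^{2v}\ \text{ in }|z|<R,\qquad v=u\ \text{ on }|z|=R .$$
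For this equation, $u$ is a subsolution, the constant $M$ is a supersolution, and $u-\log|E_k|\ge u$ is a solution. Therefore
$$u\le v\le\min(M,\,u-\log|E_k|).$$

Represent $v$ by a holomorphic map vanishing at $0$, and let $R\to1$ along a subsequence. By Montel's theorem we obtain $g_k:\mathbb D\to\mathbb D$ with $g_k(0)=0$ and
$$\frac{|E_kf'|}{1-|f|^2}\le\frac{|g_k'|}{1-|g_k|^2}\le\min\Big(e^M|E_kf'|,\ \frac{|f'|}{1-|f|^2}\Big).$$
Thus $g_k$ has exactly the critical points of $f$, and $\mu_{g_k'}$ is vanishing Carleson.

A subsequence of $(g_k)$ converges to a self-map $g$ with $|g'|/(1-|g|^2)=|f'|/(1-|f|^2)$. By uniqueness, $f=b\circ g$ for an automorphism $b$. Along this subsequence, the maps $b\circ g_k$ converge to $f$. They have the same critical points as $f$, and they satisfy the Carleson hypothesis because $b'$ is bounded. Applying Section 6 to each of them completes the proof of Theorem B. ∎

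## References

[A] A. B. Aleksandrov, *The existence of inner functions in the ball*, Mat. Sb. 118 (1982).

[AAN] A. B. Aleksandrov, J. M. Anderson, A. Nicolau, *Inner functions, Bloch spaces and symmetric measures*, Proc. London Math. Soc. 79 (1999).

[Be] A. Beurling, *An extension of the Riemann mapping theorem*, Acta Math. 90 (1953).

[BNS] C. Bellavita, A. Nicolau, G. Stylogiannis, *Carleson measures, vanishing mean oscillation and critical points*, arXiv:2509.26338.

[FR] R. Fournier, St. Ruscheweyh, *Free boundary value problems for analytic functions in the closed unit disk*, Proc. Amer. Math. Soc. 127 (1999).

[G] J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.

[He] M. Heins, *On a class of conformal metrics*, Nagoya Math. J. 21 (1962).

[Ho] C. Horowitz, *Zeros of functions in the Bergman spaces*, Duke Math. J. 41 (1974).

[I1] O. Ivrii, *Critical structures of inner functions*, J. Funct. Anal. 281 (2021); arXiv:2011.07730.

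[I2] O. Ivrii, *Critical structures of inner functions II*, arXiv:2609.08809.

[K] D. Kraus, *Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature*, Proc. London Math. Soc. 106 (2013); arXiv:1110.0275.

[KR] D. Kraus, O. Roth, *Critical points of inner functions, nonlinear partial differential equations, and an extension of Liouville's theorem*, J. London Math. Soc. 77 (2008); arXiv:0708.4001.

[S] W. Smith, *Inner functions in the hyperbolic little Bloch class*, Michigan Math. J. 45 (1998).
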